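\documentclass[12pt,oneside]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\locate}{{\sc Order Location}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\rk}{\mathrm{rank}}

\title{A Near-Optimal Algorithm for Order Location\\ and Greedy Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\em order location} problem, an unknown linear order on $n$ elements extends one of $N$ known partial orders, and we must find out which one by comparing elements. We study families whose order cones meet face to face. This covers the greedy algorithm for every submodular function, and in particular minimum-weight matroid bases, set maxima and multiple selection, each with arbitrary prior information.

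We show that the information-theoretic lower bound $ITLB=\log N$ is nearly tight for every such family: a deterministic algorithm needs only $ITLB+O(\sqrt{n\cdot ITLB}+n\log\log n)$ comparisons. Only comparisons are counted, and the algorithm is not computationally efficient.

The face-to-face hypothesis cannot be dropped. We partition the linear orders into partial orders so that $ITLB=O(n^{0.8})$, while $\Omega(n\log n)$ comparisons are required.
\end{abstract}

\section{Introduction}

This paper is about the following problem, which we call \locate:\smallskip

{\it A family $\F$ of $N$ partial orders on an $n$-element set $T$ is known. An unknown linear order $\leqslant$ on $T$ extends exactly one of them. Determine which one, using questions ``is $u\leqslant v$?''.}\smallskip

The {\em order cone} of a partial order $P$ is
$$
C(P):=\{y\in\mathbb{R}^T : y_u\le y_v \text{ whenever } u\leqslant_P v\}.
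$$
We call $\F$ {\em face-to-face} if $C(P)\cap C(P')$ is a face of both cones, for all $P,P'\in\F$. The cones need not cover $\mathbb{R}^T$. When they do, $\F$ is a {\em convex rank test} in the sense of Morton, Pachter, Shiu, Sturmfels and Wienand~\cite{MPSSW}.

The main examples come from optimization. Edmonds' greedy algorithm~\cite{E70} minimizes a linear function over the base polytope of a submodular function. It sorts the coefficients and reads an optimal vertex off their order. The orders that lead to a given vertex are the linear extensions of a partial order, and these partial orders form a face-to-face family~\cite{MPSSW,PRW}. So \locate\ asks how much of its sorting step the greedy algorithm really needs.

We work with decision trees: the family $\F$ may be preprocessed at no charge, and the cost is the number of comparisons between elements of $T$. Logarithms are binary, and $n\ge4$ throughout.

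\paragraph{The information-theoretic bound}
Two members of a face-to-face family share no linear extension, since otherwise their cones would have a common face of full dimension. Every member is therefore the correct answer for some input, and every algorithm makes at least
$$
ITLB:=\log N
$$
comparisons in the worst case.

\paragraph{History and contribution}
Fredman~\cite{F76} asked how good bounds of this kind are, and showed that $ITLB+2n$ comparisons suffice when all members of $\F$ are chains. Yao~\cite{Y89} proved that a prescribed partial order can be produced within a constant factor of its information-theoretic bound, plus $O(n)$. Cardinal, Fiorini, Joret, Jungers and Munro~\cite{CFJJM10} lowered the factor to $1+o(1)$ and made the algorithm polynomial. They reduce production to multiple selection, solved by Kaligosi, Mehlhorn, Munro and Sanders~\cite{KMMS}. Multiple selection is \locate\ for one particular face-to-face family, the labelings of a fixed weak order.

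We obtain the factor $1+o(1)$ for all face-to-face families.

\begin{theorem}\label{th-main}
For every face-to-face family, \locate\ can be solved deterministically with
$$
ITLB+O\big(\sqrt{n\cdot ITLB}+n\log\log n\big)
$$
comparisons in the worst case. The implied constant is absolute.
\end{theorem}

This determines the complexity of every such family up to a factor $1+o(1)$ as soon as $ITLB=\omega(n\log\log n)$. It also shows that sorting can be avoided, in the sense that $o(n\log n)$ comparisons suffice, exactly when $N=2^{o(n\log n)}$. Nothing of the kind holds for general families.

\begin{theorem}\label{th-gap}
For all large $n$ there is a family of partial orders on $n$ elements such that every linear order extends exactly one member, $ITLB=O(n^{0.8})$, and every deterministic algorithm for \locate\ makes $\Omega(n\log n)$ comparisons in the worst case.
\end{theorem}

The generality of Theorem~\ref{th-main} has a price. Its additive term is $n\log\log n$ where the results above have $n$, and, like Fredman's theorem, it gives no polynomial bound on the running time.

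\paragraph{Main ideas}
Fredman's method keeps a list of candidate answers and asks questions that eliminate half of them. For partial orders this breaks down, because a given pair may be incomparable in almost all candidates.

We therefore start from a wasteful procedure. It splits $T$ at its median, breaks each half into the connected components of the unknown partial order $P$, and recurses. The face-to-face hypothesis is what makes these components available before $P$ is known. The procedure may use $\Theta(n\log n)$ comparisons, but we show that it learns little besides $P$: for a fixed $P$, there are only $2^{O(n\log\log n)}$ possibilities for the ranks of the medians enclosing the elements.

These rank vectors become our candidates. We simulate the procedure, but whenever it needs to know about an element, we search for the element's {\em final} enclosing medians according to the candidates. Each search either refutes or confirms a prediction of almost every candidate, and a potential function counts both outcomes as progress.

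\paragraph{Related problems}
Sorting under partial information is the case where $\F$ consists of the linear extensions of a known partial order. Efficient algorithms are due to Kahn and Kim~\cite{KK95}, Cardinal {\em et al.}~\cite{CFJJM13} and Haeupler {\em et al.}~\cite{H25}, among others. Berendsohn~\cite{B26} studies selection in the same setting.

For set maxima and local sorting, Goddard, Kenyon, King and Schulman~\cite{GKKS} gave randomized algorithms that are optimal up to a constant factor; Pettie~\cite{P14} discusses the deterministic problem. Minimum spanning trees can be found with a linear number of comparisons, with randomization~\cite{KKT} and, according to a recent preprint of Zadeh~\cite{Z26}, also without. These bounds are specific to their problems, and for small $ITLB$ they are better than ours. We know of no published counterpart for arbitrary submodular functions or convex rank tests.

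\paragraph{Overview}
Section~\ref{sec-blocks} describes the splitting procedure and bounds the information it gathers. Section~\ref{sec-algorithm} simulates it, proves Theorem~\ref{th-main} and derives the consequences for the greedy algorithm. Section~\ref{sec-tight} proves Theorem~\ref{th-gap}.

\section{Blocks and Signatures}\label{sec-blocks}

Fix a face-to-face family $\F$. For $P\in\F$ and $y\in C(P)$, join two elements $u,v$ if they are comparable in $P$ and $y_u=y_v$. The connected components of this graph are the {\em blocks} of $y$.

\begin{lemma}\label{lem-blocks}
The blocks of $y$ are the same for all $P\in\F$ with $y\in C(P)$. If they are singletons, there is only one such $P$.
\end{lemma}
\begin{proof}
The smallest face of $C(P)$ containing $y$ is cut out by the inequalities that are tight at $y$. Its linear span consists of the vectors that are constant on each block, so this face determines the blocks. If $y$ also lies in $C(P')$, then $G:=C(P)\cap C(P')$ is a face of both cones. In both cones, the smallest face containing $y$ is then the smallest face of $G$ containing $y$. If the blocks are singletons, this face has full dimension, whence $C(P)=G=C(P')$.
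\end{proof}

Let $D:=\lceil\log n\rceil$ and $s:=D^2$. A subset of $T$ is {\em large} if it has more than $s$ elements, and {\em small} otherwise. The {\em median} of a set $B$ is its $\lceil|B|/2\rceil$th smallest element under $\leqslant$. We write $B^+$ for the elements of $B$ above the median, and $B^-$ for the others.

Let $P$ be the member of $\F$ that $\leqslant$ extends. The {\em splitting procedure} maintains a known point $y\in C(P)$, initially $y=0$. By Lemma~\ref{lem-blocks}, it can compute the blocks of $y$ without knowing $P$.
\begin{enumerate}
\item While there is a large block $B$, determine $B^+$ and increase $y_v$ by $\varepsilon$ for all $v\in B^+$. Here $\varepsilon>0$ is smaller than every positive difference between coordinates of $y$.
\item Sort each remaining block, and perturb $y$ slightly so that it increases strictly along each sorted block. Output the member of $\F$ whose cone contains $y$.
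\end{enumerate}
Both steps keep $y$ in $C(P)$. Indeed, strict inequalities stay strict, and a comparable pair with equal coordinates lies in a single block, where the update respects $\leqslant$. In Step~1, the block $B$ is replaced by the components of the comparability graph of $P$ restricted to $B^-$ and to $B^+$. After Step~2 all blocks are singletons, so the output is $P$.

The blocks that appear before Step~2 form a forest under inclusion, which depends only on $P$ and $\leqslant$. Its roots, at depth $0$, are the components of $P$. A block of depth $d$ has at most $\lceil n/2^d\rceil$ elements, so large blocks have depth less than $D$. Blocks of equal depth are disjoint, so there are at most $Dn/s=n/D$ large blocks.

Let $\rk(v)\in\{1,\dots,n\}$ be the position of $v$ in $(T,\leqslant)$. Consider the medians of the large blocks that contain $v$. Among their ranks, let $\lo(v)$ be the largest one below $\rk(v)$, and let $\hi(v)$ be the smallest one that is at least $\rk(v)$. Either may be undefined. The list $(\lo(v),\hi(v))_{v\in T}$ is the {\em signature} of $\leqslant$.

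\begin{theorem}\label{th-count}
The linear extensions of any one $P\in\F$ have at most $2^{\,n\log\log n+O(n)}$ distinct signatures.
\end{theorem}

The proof uses an observation of Fredman, reported in~\cite{GYY}.

\begin{lemma}\label{lem-minima}
Fix nonempty sets $S_1,\dots,S_c\subseteq T$. As the linear order on $T$ varies, the vector $(\min S_1,\dots,\min S_c)$ takes at most $\binom{n+c}{c}$ values.
\end{lemma}
\begin{proof}
It suffices to show that the vector is determined by the multiset of its entries. Suppose that two orders give vectors $(a_i)$ and $(a'_i)$ with the same multiset, and let $w$ be the rank function of the first order. Then $w(a_i)\le w(a'_i)$ for all $i$, and the two sides have equal sums. Hence $a_i=a'_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-count}]
We describe the signature to a decoder who knows $P$. Let $T'$ be the union of the large blocks. For $v\in T'$, let $B(v)$ be the deepest large block containing $v$, and let $d(v)$ be its depth. We will use that
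\begin{equation}\label{eq-nested}
u\in B(v)\quad\Longrightarrow\quad B(u)\subseteq B(v).
\end{equation}

Number the large blocks. For each of them, record the number of its parent, if any, its side of the parent's median, and the rank of its own median. This takes $O((n/D)\log n)=O(n)$ bits. For each $v\in T'$, record $d(v)$ and the side of $v$ in $B(v)$. This takes $n\log D+O(n)$ bits. The signature is now determined once the decoder knows the number of $B(v)$ for every $v\in T'$. We show that $O(n)$ further bits suffice.

There is a linear extension $\prec$ of $P$ in which every block is an interval. To obtain it, list the roots of the forest in any order, list the children of a large block $B$ with those in $B^-$ first, and order each small block by $\leqslant$.

We maintain a partition of $T'$ into {\em clusters}, known to the decoder. Each cluster $K$ has a known {\em leader} $x_K\in K$ such that
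\begin{equation}\label{eq-leader}
x_K\in B(v)\qquad\text{for all } v\in K.
\end{equation}
Initially the clusters are singletons. We merge them in rounds, in the manner of Bor\r{u}vka's spanning tree algorithm, until all are large.

Let $K$ be a small cluster and put $B:=B(x_K)$. By~\eqref{eq-nested} and~\eqref{eq-leader}, every $v\in K$ satisfies $B\subseteq B(v)$, with equality exactly when $v\in B$. Thus
$$
K\cap B=\{v\in K: d(v)=d(x_K)\},
$$
a nonempty set that the decoder knows. The decoder also knows the set $U_K$ of elements outside $K$ that are above some element of $K\cap B$ in $P$, and the set $L_K$ of elements outside $K$ that are below one.

The block $B$ is connected in the comparability graph of $P$ and has more elements than $K$, so it meets $U_K$ or $L_K$. If it meets $U_K$, let $p(K)$ be the $\prec$-minimum of $U_K$. This element comes after an element of $K\cap B$ and no later than an element of $U_K\cap B$. Since $B$ is an interval of $\prec$, we get $p(K)\in B$. Otherwise let $p(K)$ be the $\prec$-maximum of $L_K$, which lies in $B$ for the same reason.

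Draw an arc from each small cluster $K$ to the cluster $K'\ne K$ containing $p(K)$. By~\eqref{eq-nested} and~\eqref{eq-leader},
$$
B(x_{K'})\subseteq B(p(K))\subseteq B(x_K).
$$
All out-degrees are at most one, so every weak component of this digraph contains a cluster that is reachable from all the others. Choose one by a fixed rule, merge the component, and keep the leader of the chosen cluster. The displayed inclusions show that~\eqref{eq-leader} is preserved.

A cluster that is small after a round contains at least two clusters that were small before it. Hence round $i=0,1,\dots$ starts with $c\le n/2^i$ small clusters. Apply Lemma~\ref{lem-minima} to the minima and, with the order reversed, to the maxima. The map $p$ can take at most
$$
2^c\binom{n+c}{c}^{2}\le 2^{O((i+1)n/2^i)}
$$
values, given everything that precedes the round. All rounds together therefore cost $O(n)$ bits.

In the end there are at most $n/s$ clusters, and we record the number of $B(x_K)$ for each of them, using $O(n)$ bits. By~\eqref{eq-leader}, for $v\in K$ the block $B(v)$ is the ancestor of $B(x_K)$ at depth $d(v)$.
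\end{proof}

\section{An Algorithm for Order Location}\label{sec-algorithm}

We prove a version of Theorem~\ref{th-main} in which some answers may be favored over others.

\begin{theorem}\label{th-prior}
Let $\mu$ be a positive probability distribution on a face-to-face family $\F$, and let $b\ge2$ be an integer. There is a deterministic algorithm for \locate\ that, when the answer is $P$, makes at most
$$
\Big(1+\frac{3}{b-1}\Big)\log\frac1{\mu(P)}+O(bn+n\log\log n)
$$
comparisons.
\end{theorem}

The algorithm follows the splitting procedure, and only changes the way in which the sets $B^+$ are found. At any time, we call a linear order {\em consistent} if it extends a member of $\F$ and agrees with all the answers received so far.

\paragraph{Landmarks}
Some elements are {\em placed}. Their relative order is known, and initially there are none. Some placed elements are {\em landmarks}. We list them as $\lambda_1<\dots<\lambda_r$, and add sentinels $\lambda_0=-\infty$ and $\lambda_{r+1}=+\infty$. The open intervals $(\lambda_i,\lambda_{i+1})$ are the {\em gaps}. Each gap contains at most $2s$ placed elements.

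Every unplaced element $v$ has known {\em bounds} $\ell(v)<v<u(v)$, which are landmarks or sentinels and only get tighter. For a placed element we put $\ell(v)=u(v)=v$. The relative order of any two bounds is thus known.

To {\em place} an element whose gap is known, we insert it among the placed elements of that gap by binary search, with $O(\log s)$ comparisons. If the gap now holds $2s+1$ placed elements, the middle one becomes a landmark. This leaves $s$ placed elements in each new gap, so at most $n/s$ landmarks are ever created.

\paragraph{Hypotheses}
A {\em hypothesis} is a triple $h=(P,\sigma,\rho)$, where $P\in\F$, $\sigma$ is the signature of some linear extension of $P$, and $\rho\in\{1,\dots,n\}^{\lfloor n/s\rfloor}$. It is {\em alive} if some consistent order extends $P$, has signature $\sigma$, and gives rank $\rho_j$ to the $j$th landmark in order of creation, for all landmarks created so far. A hypothesis that is not alive never becomes alive again.

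For an alive $h$, let $\rk_h(\lambda)$ be the rank that it assigns to the landmark $\lambda$, with $\rk_h(\pm\infty)=\pm\infty$. A defined entry $z=\lo(v)$ or $z=\hi(v)$ of $\sigma$ is {\em open} if $v$ is unplaced and
$$
\rk_h(\ell(v))\le z\le \rk_h(u(v)).
$$
Entries never reopen. If $h=(P,\sigma,\rho)$ is alive and has $t$ open entries, we give it the weight $\mu(P)\,2^{bt}$. Let $W$ be the total weight of the alive hypotheses. Potentials of this multiplicative kind are familiar from online learning~\cite{LW}.

Theorem~\ref{th-count} and $t\le 2n$ show that initially
\begin{equation}\label{eq-initial}
\log W\le 2bn+n\log\log n+O(n).
\end{equation}
If $P$ is the correct answer, the true order keeps some hypothesis $(P,\sigma,\rho)$ alive. Hence at all times
\begin{equation}\label{eq-final}
W\ge\mu(P).
\end{equation}

We call an element {\em critical} if it has an open entry in every alive hypothesis. The next two lemmas show that a critical element exists whenever the procedure is stuck, and that it lets us reduce $W$ at almost the best possible rate.

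\begin{lemma}\label{lem-critical}
Suppose that $B$ is a large block in the forest of every consistent order. Then either $B^+$ is the same for all consistent orders, or $B$ contains a critical element.
\end{lemma}
\begin{proof}
Let $k:=\lceil|B|/2\rceil$. Counting with multiplicity, let $a$ be the $k$th smallest of the bounds $\ell(v)$, and $a'$ the $k$th smallest of the bounds $u(v)$, for $v\in B$. In every consistent order, the median $m$ of $B$ satisfies $a\leqslant m\leqslant a'$.

Suppose first that $a<a'$. At least $k$ elements of $B$ have $\ell(v)\leqslant a$, and at least $|B|-k+1$ have $u(v)\geqslant a'$. Some $v$ has both properties, and it is unplaced because its bounds differ. Suppose next that $a=a'$, so that $m=a$ is known. Then either $B^+$ is determined by the bounds, or some unplaced $v\in B$ has $\ell(v)<m<u(v)$.

We may thus assume that some unplaced $v\in B$ satisfies $\ell(v)\leqslant m\leqslant u(v)$ in every consistent order. Take an alive hypothesis and an order that witnesses it. If $v\leqslant m$ in this order, then $\rk(v)\le\hi(v)\le\rk(m)$, and $\hi(v)$ is open. Otherwise $\rk(m)\le\lo(v)<\rk(v)$, and $\lo(v)$ is open. So $v$ is critical.
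\end{proof}

\begin{lemma}\label{lem-probe}
Given a critical element $v$, we can reduce the total weight from $W$ to at most $2^{1-b}W$ with $b+2$ comparisons, possibly followed by placing $v$.
\end{lemma}
\begin{proof}
For each alive $h$, choose an open entry $z_h$ of $v$, and define $i_h\in\{0,\dots,r\}$ by
$$
\rk_h(\lambda_{i_h})\le z_h<\rk_h(\lambda_{i_h+1}).
$$
For $j=1,\dots,2^b$, take the least $i$ such that the hypotheses with $i_h\le i$ have weight at least $j2^{-b}W$. Let $S$ be the set of these indices. If an interval of integers avoids $S$, the hypotheses with $i_h$ in that interval have weight at most $2^{-b}W$.

Locate $v$ by binary search among the landmarks $\lambda_{i-1},\lambda_i,\lambda_{i+1}$ with $i\in S$, ignoring indices outside $\{1,\dots,r\}$. There are at most $3\cdot2^b$ of them, so $b+2$ comparisons suffice. Tighten the bounds of $v$ accordingly, and let $\lambda_\alpha$ and $\lambda_\beta$ be the new bounds.

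If $\beta=\alpha+1$, place $v$. Every hypothesis then dies or loses an open entry, and the total weight is at most $2^{-b}W$.

If $\beta\ge\alpha+2$, then $[\alpha,\beta]$ avoids $S$. Indeed, for $i\in[\alpha,\beta]$ one of $i-1,i,i+1$ lies strictly between $\alpha$ and $\beta$, whereas no landmark included in the search lies strictly between the new bounds. Now $z_h$ can remain open only if $i_h\in[\alpha,\beta]$. Such hypotheses had weight at most $2^{-b}W$. All the others die or lose an open entry, so their new weight is also at most $2^{-b}W$.
\end{proof}

We call the operation of Lemma~\ref{lem-probe} a {\em probe}. It adapts the weighted search of Fredman~\cite{F76}.

\paragraph{The algorithm and its cost}
Run the splitting procedure. Whenever Step~1 needs a set $B^+$, probe critical elements until $B^+$ is the same for all consistent orders.

\begin{proof}[Proof of Theorem~\ref{th-prior}]
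Each split is made only when all consistent orders agree on it. By Lemma~\ref{lem-blocks} and induction, the current point $y$ and its blocks are therefore those that the procedure would obtain on any consistent order. Thus Lemma~\ref{lem-critical} applies and supplies a critical element whenever one is needed.

By Lemma~\ref{lem-probe},~\eqref{eq-initial} and~\eqref{eq-final}, the number of probes is at most
$$
\frac{\log(1/\mu(P))+2bn+n\log\log n+O(n)}{b-1}.
$$
In particular the algorithm terminates, and its output is $P$. Apart from placing, each probe makes at most $b+2$ comparisons, and $(b+2)/(b-1)=1+3/(b-1)\le4$. Each element is placed at most once, for a total of $O(n\log s)$ comparisons. Step~2 sorts disjoint sets of size at most $s$, which takes another $O(n\log s)=O(n\log\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Apply Theorem~\ref{th-prior} with $\mu$ uniform and $b=2+\lceil\sqrt{ITLB/n}\,\rceil$.
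\end{proof}

\paragraph{The greedy algorithm}
Let $f$ be a submodular function on $T$ with $f(\varnothing)=0$. Its base polytope is
$$
\{x\in\mathbb{R}^T : x(A)\le f(A) \text{ for all } A\subseteq T,\ x(T)=f(T)\}.
$$
We use the following standard fact~\cite{E70,MPSSW,PRW}. For each vertex $x$ of this polytope there is a partial order $P_x$ such that $x$ minimizes the linear function $w$ exactly when $w\in C(P_x)$. As the normal cones of a polytope, these cones meet face to face. Equal coefficients of $w$ can be ordered by index.

\begin{corollary}\label{cor-greedy}
If the base polytope of $f$ has $N$ vertices, then a vertex minimizing an unknown linear function can be found with $\log N+O(\sqrt{n\log N}+n\log\log n)$ comparisons between coefficients. If the order of the coefficients is known to lie in a given set of linear orders, then $N$ may be replaced by the number of vertices that arise from this set.
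\end{corollary}
\begin{proof}
Apply Theorem~\ref{th-main} to the partial orders $P_x$ that can occur. A subfamily of a face-to-face family is face-to-face.
\end{proof}

Adding submodular functions corresponds to adding their base polytopes, and a vertex of a Minkowski sum determines a vertex of each summand. So the corollary also applies to several problems that share their weights, with $N$ the number of possible joint answers.

For example, take any $k$ matroids on $T$. The vertices of the sum lie in $\{0,\dots,k\}^T$. Minimum-weight bases of all $k$ matroids can therefore be found with
$$
n\log(k+1)+O\big(n\sqrt{\log(k+1)}+n\log\log n\big)
$$
comparisons in total. Matroids of rank one give the problem of finding the minimum, or by symmetry the maximum, of each of $k$ given sets. There Lemma~\ref{lem-minima} gives $\log N\le n\log(1+k/n)+O(n)$, and Corollary~\ref{cor-greedy} adapts to the value of $N$ for the particular set system. Taking the sets to be the edges of a graph gives local sorting, where $N$ counts the acyclic orientations of the graph.

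\section{Tightness}\label{sec-tight}

An additive term of order $n$ is unavoidable in Theorem~\ref{th-main}, since finding a minimum has $ITLB=\log n$ and needs $n-1$ comparisons. We do not know whether $ITLB+O(n)$ comparisons suffice for every face-to-face family. In this section we show that some geometric hypothesis is essential.

We start from a Boolean function that has short unambiguous certificates but is hard to evaluate. The example is due to Savick\'y~\cite{S02}. A function is {\em evasive} if an adversary can answer queries to its variables so that its value stays undetermined until all of them have been queried.

\begin{lemma}\label{lem-cubes}
For every $j\ge1$ there is an evasive function $g_j$ of $4^j$ variables, and a partition of its domain into subcubes on which it is constant, each fixing exactly $3^j$ variables.
\end{lemma}
\begin{proof}
Let $g_1(x)=1$ if and only if $2x_1+x_2+x_3+x_4\ge3$. The subcubes
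$$
{*}111,\qquad 110{*},\qquad 1{*}10,\qquad 10{*}1
$$
partition $g_1^{-1}(1)$, and their bitwise complements partition $g_1^{-1}(0)$. If the first query is answered by $0$, what remains is, up to symmetry, $x_2\wedge x_3\wedge x_4$ or $x_1\wedge(x_3\vee x_4)$. Both are evasive, so $g_1$ is evasive.

Let $g_{j+1}$ be $g_1$ applied to four copies of $g_j$ on disjoint variables. In each subcube for $g_1$, replace the three fixed inputs, in all possible ways, by subcubes for $g_j$ with the required values. This gives the partition. For evasiveness, answer inside each copy by the strategy for $g_j$. At the last variable of a copy both of its values are still possible, and we choose one by the strategy for $g_1$.
\end{proof}

We now make each variable cost $\Omega(\log n)$ comparisons to read.

\begin{proof}[Proof of Theorem~\ref{th-gap}]
Let $q=4^j$ be the largest power of $4$ that is at most $n/2$. Put $t:=\lfloor\frac12\log n\rfloor$ and $M:=2^t$. Designate $M-1$ elements as {\em pivots} and $q$ others as {\em variables}. The remaining elements are isolated in all members of the family.

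In any linear order, the pivots delimit $M$ consecutive {\em slots}, numbered from left to right. The {\em bit} of a variable is the parity of its slot. A member of the family is specified by
\begin{itemize}
\item a linear order on the pivots,
\item a subcube from Lemma~\ref{lem-cubes}, and
\item for each variable fixed by the subcube, a slot of the prescribed parity.
\end{itemize}
It is the partial order generated by ordering the pivots and confining these variables to their slots. Since the subcubes form a partition, every linear order extends exactly one member. There are $2^{3^j}$ subcubes, so $N=(M-1)!\,M^{3^j}$. As $3^j\le n^{\log_4 3}$ and $\log_4 3<0.8$, we get $ITLB=O(n^{0.8})$.

For the lower bound we use a tree adversary of the kind known from sorting~\cite{AK81}. The adversary fixes the order of the pivots, and puts the isolated elements above everything else in a fixed order. It regards the slots as the leaves of a complete binary tree of height $t$, and keeps each variable at a node, initially the root. It maintains the following invariant: every assignment of the variables to leaves below their nodes agrees with all answers given, if variables in the same slot are ordered by index.

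When a comparison is not yet decided by the current nodes, the adversary proceeds as follows.
\begin{itemize}
\item If a variable is compared with a pivot, the variable moves to a child whose slots all lie on one side of the pivot. At height one, both children qualify.
\item If two variables are compared and the higher of their nodes has height at least two, they are sent to disjoint subtrees. When they share a node, they move to its two children. Otherwise the higher one moves to the child that is not an ancestor of, or equal to, the other's node.
\item If two variables are compared and the higher node has height one, each of them that is at height one moves to a child, chosen freely.
\end{itemize}
The comparison is now decided, at the price of at most two moves. Whenever a variable moves to a leaf, both parities are available, and the adversary chooses its bit by the evasive strategy for $g_j$.

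As long as some variable is not at a leaf, both values of $g_j$ remain possible, and hence so do two different members of the family. The algorithm must therefore cause $qt$ moves, which takes at least $qt/2=\Omega(n\log n)$ comparisons.
\end{proof}

\end{document}
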